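# A direct proof of the Gritsenko–Nikulin classification of 2-reflective lattices with a Weyl vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin proved that exactly 59 even hyperbolic lattices of rank at least 3 have a 2-reflection chamber of finite volume and a Weyl vector. Their proof examines the 118 lattices of the Nikulin–Vinberg classification. We give a direct proof that uses neither that classification, nor tables of chambers, nor a computer. Its main tool is that no root is orthogonal to the Weyl vector.

## 1. Introduction

Let $S$ be an even lattice of signature $(m+1,1)$, with $m\ge1$. A *root* is a vector of norm 2. The hyperplanes orthogonal to the roots cut hyperbolic space into chambers. The outward roots of the walls of a fixed chamber are its *simple roots*. A *Weyl vector* is a vector $\rho\in S\otimes\mathbb Q$ with $(\rho,\alpha)=-1$ for all simple roots $\alpha$. Call $S$ *good* if its chamber has finite volume and has a Weyl vector.

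The lattice $U(k)$ has an isotropic basis $c_1,c_2$ with $(c_1,c_2)=-k$, and $U=U(1)$. The generator of $\langle-N\rangle$ is $v$. Root lattices are positive definite, and $\omega,\omega_i$ denote fundamental weights.

**Theorem** ([GN, Theorem 3.1]). *The good lattices are exactly the following 59.*

1. *$U\oplus K$, where $K$ is $A_n$ $(n\le7)$, $D_n$ $(4\le n\le8)$, $E_6$, $E_7$, $E_8$, $2A_1$, $3A_1$, $4A_1$, $2A_2$, $3A_2$, $2A_3$, $2D_4$ or $2E_8$.*
2. *$U(k)\oplus R$, for $(R;k)=(A_1;3,4,8,12)$, $(2A_1;4)$, $(3A_1;4)$, $(A_2;2,3,6)$, $(2A_2;3)$, $(D_4;2,4)$, $(2D_4;2)$.*
3. *$\langle-2\rangle\oplus nA_1$ for $2\le n\le8$, and $\langle-N\rangle\oplus R$ for $(R;N)=(2A_1;6,8,32)$, $(3A_1;8)$, $(A_2;4,12,24,36)$, $(A_3;4)$, $(D_4;4,8,16)$.*
4. *The four lattices*
   - $S_{3,8,b}=(\langle-24\rangle\oplus A_2)+\mathbb Z(v/3+\omega)$;
   - $S_{3,32,c}=(U(8)\oplus A_1)+\mathbb Z(c_1+c_2)/2$;
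   - $S_{4,27,b}=\left(\begin{smallmatrix}0&-3\\-3&2\end{smallmatrix}\right)\oplus A_2$;
   - $S_{4,28}$, *spanned by orthogonal roots $e_1,e_2,e_3$ and a vector $z$ with $z^2=-2$ and $(z,e_i)=-1$.*

**Previous work.** The proof in [GN] is the only one I know that covers all ranks. It starts from the 118 lattices with a chamber of finite volume, classified by Nikulin [N1, N2] and Vinberg [V2]. It obtains their chambers from [N1, N2, AN] or from Vinberg's algorithm, and tests each for a Weyl vector. Roulleau [R] later compiled a computer-assisted atlas of these chambers. In rank 3, root systems with a Weyl vector were also enumerated by the method of narrow parts of polygons: see [GN98] for the symmetric case and Allcock's computer classification [A] in general.

**What is new.** The statement is that of [GN], and the proof is new. We use the Weyl vector from the start, so the Nikulin–Vinberg classification is needed in neither direction.

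- In rank 3 the simple roots form a lattice polygon inscribed in a circle, and reduction of binary forms determines the polygon.
- In higher rank two elementary tests (Lemma 2), applied next to a cusp, determine a set of generators.
- Finite volume is proved by a few elementary estimates.

The automorphic forms constructed in the later sections of [GN] are not treated here.

**Borrowed ideas.** Star diagrams, and the relation of $U(4)\oplus3A_1$ to the 24 roots of $D_4$, are due to Nikulin [N1]. Finding new cusps inside a star is a familiar device; see for example [G+]. Reading Coxeter numbers as heights of cusps, and combining this with the strange formula, comes from work on the Leech lattice [CS, B]. Lemma 4 is the first step of Vinberg's algorithm. We also use the classical Cremona reduction and the sphere-packing count for perfect codes.

## 2. Tools

Put $q(x)=x^2/2$. The *label* between two roots is minus their inner product. A diagram joins the roots whose label is positive. For a set $X$ of roots, put
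$$C(X)=\{x:(x,\alpha)\le0\text{ for all }\alpha\in X\}.$$
A *half-cone* is one of the two convex halves of $\{x^2\le0\}$. Let $P$ be the set of simple roots. We use the following standard facts on reflection groups [V1].

- **(F1)** Distinct simple roots have non-negative labels. Every root is, up to sign, a sum of simple roots that form a connected diagram.
- **(F2)** The chamber has finite volume if and only if $P$ is finite and $C(P)$ lies in a half-cone.
- **(F3)** In that case, positive definite subdiagrams with $j$ nodes correspond to faces of the chamber of codimension $j$. The simple roots orthogonal to a nonzero isotropic vector of $C(P)$ form a union of affine diagrams of total rank $m$.

We also use textbook data on finite and affine ADE diagrams [Bo, CS], and Meyer's theorem that an indefinite lattice of rank at least 5 is isotropic.

Let $S$ be good. Let $Q$ be the sublattice generated by $P$. It has finite index and contains all roots. Define the *height* by $\operatorname{ht}(x)=-(\rho,x)$. Since $\rho$ is interior to $C(P)$, we have $\rho^2<0$.

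**Lemma 1.**

(a) *A nonzero $x\in Q$ of height 0 has $q(x)\ge2$.*

(b) *Every root of height 1 is simple. No $x\in Q$ of height 1 is isotropic.*

(c) *Let $X\subset P$ be a connected affine diagram with marks $n_\delta$. Then $c=\sum n_\delta\delta$ is isotropic, lies in $C(P)$, and is primitive in $S$. All components of $P\cap c^\perp$ give the same $c$, so they have the same Coxeter number $h=\operatorname{ht}(c)$.*

*Proof.* By (F1), no root has height 0, and roots of height 1 are simple. Since $\rho^\perp$ is positive definite, (a) follows.

Suppose $x\in Q$ is isotropic of height 1. Then $1-(x,\alpha)=q(x-\alpha)\ge2$ for all $\alpha\in P$. So $x$ is interior to $C(P)$, which contradicts (F2).

In (c), clearly $c^2=0$ and $c\in C(P)$. Suppose $tc\in S$ with $t>0$, and take $\delta\in X$. The positive root $\delta+tc$ is orthogonal to $c$ and has positive product with $\delta$. By (F1) and (F3) it is a sum of members of $X$. These are linearly independent and some mark equals 1, so $t\in\mathbb Z$. Each component of $P\cap c^\perp$ thus gives the primitive vector on the same ray. ∎

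We call such a $c$ a *cusp*, and $-(x,c)$ the *level* of $x$ at $c$.

**Lemma 2.** *Let $\alpha\ne\beta$ be simple roots with label $a$, and put $w(\delta)=-(\alpha+\beta,\delta)$. For simple roots $\delta,\delta'$, possibly equal,*
$$a\ne3+w(\delta),\tag{T1}$$
$$a\le2+w(\delta)+w(\delta')+(\delta,\delta')\quad\text{unless }\alpha+\beta=\delta+\delta'.\tag{T2}$$

*Proof.* Apply Lemma 1(b) to $\alpha+\beta-\delta$, and Lemma 1(a) to $\alpha+\beta-\delta-\delta'$. ∎

The exception in (T2) never occurs below, because either the four roots are independent or the two sides have different levels.

**Lemma 3.**

(a) *Let $L$ be an even hyperbolic lattice and $\rho\in L^*$. Let $P_0$ be a finite set of roots of height 1 such that $C(P_0)$ lies in a half-cone. If the members of $P_0$ are simple for some chamber, then they are all its simple roots, and $L$ is good. This hypothesis holds if no root has height 0.*

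(b) *Let $S$ be good. Let $L\subset S$ be a good sublattice of finite index, generated by roots that are simple for both lattices. Then $Q=L$.*

*Proof.* (a) A further simple root would lie in $C(P_0)$ and so have norm at most 0. Now apply (F2). If no root has height 0, then $\rho$ lies inside a chamber, for which the roots of height 1 are simple by (F1).

(b) The two Weyl vectors agree. So all simple roots of $L$ are simple in $S$, by Lemma 1(b). As in (a), there are no others. ∎

Sections 3–5 determine $Q$, and Section 6 recovers $S$ from $Q$. To name lattices we use the following rules. Suppose a root $\alpha$ has projection $-\lambda$ to the span of a root lattice $R$, so that $\alpha+\lambda\perp R$.

- **(N1)** If $\lambda\in R$ and $\lambda^2>2$, then $R$ and $\alpha$ generate $\langle2-\lambda^2\rangle\oplus R$.
- **(N2)** If $\lambda$ is a root of $R$, and $c\perp R$ is isotropic with $(c,\alpha)=-k<0$, then $R,c,\alpha$ generate $U(k)\oplus R$.

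## 3. Rank three

Measure squared lengths by $q$. In the plane $\operatorname{ht}=1$, the set $P$ consists of all points of $Q$ on a circle. The circle has centre $o=-\rho/\rho^2$ and squared radius $1-q(o)>1$. Sides of the polygon $P$ correspond to vertices of the chamber, so their squared lengths $2-(\alpha,\beta)$ are 2, 3 or 4. The cyclically oriented sides are distinct vectors of $Q\cap\rho^\perp$ with sum zero.

In a reduced basis of $Q\cap\rho^\perp$, Lemma 1(a) gives
$$q=Ax^2+Bxy+Cy^2,\qquad |B|\le A\le C,\quad A\ge2.$$
Thus $q\ge2(x^2-|xy|+y^2)$, and every side has $|x|,|y|\le1$.

Suppose that both directions $(1,1)$ and $(1,-1)$ occur. Then $q=2(x^2+y^2)$. The centre lies on the perpendicular bisectors of both sides, so it is a lattice point or the centre of a lattice square. The quarter-turn about $o$ therefore preserves $P$. So $P$ is a square, or the octagon with all eight possible sides.

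Otherwise the sides lie among $\pm u_1,\pm u_2,\pm u_3$, where $u_1+u_2+u_3=0$. The sides whose negatives are not sides have sum zero, so there are three of them or none. Hence $P$ is a triangle, a parallelogram or an affinely regular hexagon. Being inscribed in a circle, the last two are a rectangle and a regular hexagon.

The radius excludes the rectangle with squared sides $2,2$. A triangle must have an indefinite Gram matrix, so it has a side 4 and is not $(4,2,2)$. Fourteen polygons remain.

In each, three consecutive vertices $\delta,\delta',\alpha$ form a basis of $Q$. The table gives the label of $\delta\delta'$, followed by the two labels of $\alpha$. The first lattice is evident, the third is obtained with $v=3(\alpha+\lambda)$, and the rest come from (N1) and (N2).

| Polygon, squared sides | Labels | $Q$ |
|---|---|---|
| triangle $4,2,3$ | $2;\ 0,1$ | $U\oplus A_1$ |
| triangle $2,4,4$ | $0;\ 2,2$ | $\langle-2\rangle\oplus2A_1$ |
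| triangle $3,3,4$ | $1;\ 1,2$ | $S_{3,8,b}$ |
| triangle $4,4,n$ $(n=3,4)$ | $2;\ 2,n-2$ | $U(n)\oplus A_1$ |
| rectangle $3,n$ $(n=2,3,4)$ | $1;\ n-2,n+1$ | $\langle-N\rangle\oplus A_2$, $N=4,12,24$ |
| rectangle $2,4$ | $0;\ 2,4$ | $\langle-8\rangle\oplus2A_1$ |
| square $4$ | $2;\ 2,6$ | $U(8)\oplus A_1$ |
| hexagon $2$ | $0;\ 0,4$ | $\langle-6\rangle\oplus2A_1$ |
| hexagon $3$ | $1;\ 1,7$ | $\langle-36\rangle\oplus A_2$ |
| hexagon $4$ | $2;\ 2,10$ | $U(12)\oplus A_1$ |
| octagon | $0;\ 2,8$ | $\langle-32\rangle\oplus2A_1$ |

Conversely, each of these polygons has squared radius greater than 1. So $(\alpha,\beta)=2-q(\alpha-\beta)$ defines an even hyperbolic lattice in which the vertices are roots of height 1.

The plane lattice generated by the sides has minimum $q\ge2$. For the triangles this holds because they are acute. Thus no root has height 0.

Adjacent vertices span a positive semidefinite plane, so the extremal rays of $C(P)$ have $x^2\le0$. These rays have positive height because $o$ is inside the polygon. By Lemma 3(a), all fourteen lattices are good.

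## 4. Rank at least four: existence

Let $R$ be an ADE root system of rank $m$ whose components $R_1,\dots,R_s$ all have Coxeter number $h$. Let $J$ be a base and $\theta_j$ the highest roots. Let $\rho_R$ be the vector in the span of $J$ that has product 1 with each member of $J$.

For $k\ge1$ and a dominant weight $\lambda$, let $L(R,k,\lambda)$ be the lattice with basis $J,c,\alpha$, where
$$c^2=0,\quad c\perp J,\quad\alpha^2=2,\quad(\alpha,c)=-k,\quad(\alpha,\delta)=-(\lambda,\delta)\ \ (\delta\in J).$$
Put $\beta_j=c-\theta_j$ and $\widetilde R=J\cup\{\beta_1,\dots,\beta_s\}$. Define $\rho$ by giving $J$ and $\alpha$ height 1, and $c$ height $h$. Then every $\beta_j$ has height 1. Note that
$$L(R,1,0)=U\oplus R,\qquad L(R,k,\theta_j)=U(k)\oplus R.$$

For $R=mA_1$ write $J=\{\delta_1,\dots,\delta_m\}$. Let $L_8$ be generated by $L(8A_1,1,0)$ and
$$\alpha'=\alpha+2c-\tfrac12\textstyle\sum\delta_i,$$
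which is a root of height 1 and level 1.

We call the following 44 lattices the *models*.

- **(M1)** $L(K,1,0)$ for $K\ne A_1$ in item 1 of the Theorem, and $L_8$.
- **(M2)** $L(R,2,\theta)$ for $R=A_2,A_3,D_4$; $L(A_2,3,\theta)$; and $L(mA_1,2,\rho_R)$ for $m=2,3,4$.
- **(M3)** $L(A_2,3,0)$, $L(A_3,4,\omega_2)$, $L(2A_2,3,\theta_2)$, $L(A_2,6,\theta)$, $L(2A_1,4,\theta_2)$, and $S_{4,28}$.
- **(M4)** $L(2A_1,4,0)$, $L(3A_1,4,\theta_1)$, and $L(mA_1,2,0)$ for $2\le m\le7$.

**Lemma 4.** *In $L(R,k,\lambda)$, and in $L_8$ with $k=1$, there is a chamber whose simple roots include $\widetilde R$ and every root of level $k$ with non-negative labels on $\widetilde R$.*

*Proof.* Take $y=\rho+nc$ with $n$ so large that $y^2<-2h^2$. If a root $\gamma$ has level $l>0$, then $ly-h\gamma\perp c$. Hence $(ly-h\gamma)^2\ge0$, which forces $(y,\gamma)<0$. The roots of level 0 form the affine root system with base $\widetilde R$. So $y$ lies in a chamber whose simple roots of level 0 are $\widetilde R$.

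All levels are multiples of $k$. By (F1), a root $\gamma$ of level $k$ equals $\gamma_0+x$, where $\gamma_0$ is simple and $x$ is a sum of members of $\widetilde R$. If the labels of $\gamma$ are non-negative, then $\gamma_0^2=2$ gives $0\le x^2=2(\gamma,x)\le0$. So $x$ is a multiple of $c$ orthogonal to $\gamma$, and $x=0$. ∎

**Proposition 5.** *Every model is good, and its roots of height 1 are its simple roots.*

*Proof.* We apply Lemma 3(a).

**(M1) and (M2).** Take $P_0=\widetilde R\cup\{\alpha\}$, together with $\alpha'$ for $L_8$. These roots are simple by Lemma 4.

A vector of $C(P_0)$ is either a non-negative multiple of $c$ or has positive level. Let $x\in C(P_0)$ have level 1. Its projection to the span of $J$ is $-t$, where $t$ lies in the *alcove*: $t$ is dominant and all $(t,\theta_j)\le1$. Since $(x,\alpha)\le0$,
$$k^2x^2+2\le(kx-\alpha)^2=(kt-\lambda)^2.$$
So it suffices to check $(kt-\lambda)^2\le2$ at the vertices of the alcove.

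For $A_n,D_n,E_6,E_7,E_8$, the largest norm of a vertex is respectively
$$\frac{\lfloor(n+1)^2/4\rfloor}{n+1},\quad\frac n4,\quad\frac43,\quad\frac32,\quad1.$$
These are the squared covering radii [CS, Ch. 4]. For each listed $K$, their sum over the components is at most 2.

For $\lambda=\theta$, the vertices are $0$, the minuscule weights $\omega$, and also $\theta/2$ for $D_4$. The condition becomes $k\omega^2\le2$, which holds. For $L(mA_1,2,\rho_R)$ it reads $m/2\le2$.

For $L_8$, write $t=\frac12\sum t_i\delta_i$ with $0\le t_i\le1$. The roots $\alpha$ and $\alpha'$ bound $x^2+2$ by $\frac12\sum t_i^2$ and by $\frac12\sum(1-t_i)^2$. These two bounds have sum at most 4, so $x^2\le0$.

**(M3).** In the first five cases put $B=\widetilde R$ and $z=\alpha+\beta_1$. The label $a$ of $\alpha\beta_1$ is $3,3,3,4,4$ respectively. In each case $\lambda+\theta_1=(a-2)\rho_R$, so $z=(a-2)\rho$. For $S_{4,28}$ put $B=\{e_1,e_2,e_3\}$, $\rho=z$ and $a=3$.

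Take $P_0=B\cup(z-B)$, a set of roots of height 1. In the first five cases they are simple by Lemma 4. In $S_{4,28}$, a vector $nz+\sum x_ie_i$ of height 0 has $\sum x_i=-2n$ and $q=n^2+\sum x_i^2\ne1$.

The cone $C(P_0)$ is generated by its section $(x,z)=-1$. This section is the cube $0\le-(x,\gamma)\le1$ for $\gamma\in B$. When $s=2$, the cube is cut by the condition that the coordinates have the same sum on both components. In either case all vertices have coordinates 0 and 1.

The members of $P_0$ orthogonal to a vertex $x$ span $x^\perp$. They are obtained from $B$ by replacing some $\gamma$ by $z-\gamma$, equally many in each component when $s=2$. A label $l$ between a replaced and an unreplaced node becomes $a-2-l$, and the other labels are unchanged. The resulting diagrams are:

- $\widetilde A_2$ or $A_1+A_2$, for $L(A_2,3,0)$;
- $\widetilde A_3$, $D_4$ or $4A_1$, for $L(A_3,4,\omega_2)$;
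- $3A_1$ or $A_3$, for $S_{4,28}$;
- a copy of $B$, in the other three cases.

All are positive semidefinite, so $x^2\le0$.

**(M4).** All inner products are even, so $q\equiv\operatorname{ht}\pmod2$ and no root has height 0. Use orthogonal vectors with $e_0^2=-2$ and $e_1^2=\dots=e_n^2=2$, and write $x=x_0e_0-\sum x_ie_i$.

For the first two models take $n=3$ and $n=4$, with $\widetilde R=\{e_0+e_1\pm e_j:j\ge2\}$ and $\alpha=e_0+e_2+e_3$. The lattice they generate contains $P_0=\{e_0\pm e_i\pm e_j:1\le i<j\}$. Let $x\in C(P_0)$, with indices ordered so that $|x_1|\ge|x_2|\ge\cdots$. Then $x_0\ge|x_1|+|x_2|$, so
$$x_0^2\ge x_1^2+3x_2^2\ge\textstyle\sum_{i\ge1}x_i^2.$$

For $L(mA_1,2,0)$ take $n=m+1$, $\delta_i=e_i$, $\alpha=e_n$ and $c=e_0-e_n$. The lattice is $\langle-2\rangle\oplus nA_1$, and $2\rho=3e_0-\sum_{i\ge1}e_i$ has negative norm. Let $P_0$ be the finite set of all roots of height 1. The finite stabiliser of $\rho$ contains the permutations of $e_1,\dots,e_n$ and the reflection in $e_0-e_1-e_2-e_3$. Move $x\in C(P_0)$ by this group so as to minimise $x_0$. We may then assume $x_1\ge\dots\ge x_n\ge0$ and $x_0\ge x_1+x_2+x_3$. Hence
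$$x_0^2\ge x_1^2+x_2^2+7x_3^2\ge\textstyle\sum_{i\ge1}x_i^2.\qquad∎$$

**The models are the lattices of rank at least 4 in the Theorem.** We have $L(A_2,3,0)=S_{4,27,b}$, and $L(2A_1,4,0)=\langle-8\rangle\oplus3A_1$ with $v=c+2\alpha$. The remaining identifications that are not immediate follow from (N1) and (N2), applied as in the table. Determinants show that the roots used generate the whole model.

| Model | Subdiagram | Further root | Name |
|---|---|---|---|
| $L(2A_1,2,\rho_R)$ | $J\cup\{\alpha\}=A_3$ | $\beta_1$; $\lambda^2=6$ | $\langle-4\rangle\oplus A_3$ |
| $L(3A_1,2,\rho_R)$ | $J\cup\{\alpha\}=D_4$ | $\beta_1$; $\lambda^2=10$ | $\langle-8\rangle\oplus D_4$ |
| $L(4A_1,2,\rho_R)$ | $J\cup\{\alpha\}=\widetilde D_4$ | $\beta_1$; level 4 | $U(4)\oplus D_4$ |
| $L(A_3,2,\theta)$ | any $D_4$ | the fifth simple root; $\lambda^2=6$ | $\langle-4\rangle\oplus D_4$ |
| $L(A_3,4,\omega_2)$ | a $D_4$ with centre $\gamma$ | $z-\gamma$; $\lambda^2=18$ | $\langle-16\rangle\oplus D_4$ |
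| $L_8$ | $\{\alpha,\beta_1,\dots,\beta_4,\alpha',\delta_5,\dots,\delta_8\}=2\widetilde D_4$ | $\beta_5$; level 2 | $U(2)\oplus2D_4$ |

## 5. Rank at least four: completeness

Let $S$ be good with $m\ge2$. We show that $Q$ is a model. By Lemma 3(b), it is enough to find among the simple roots a copy of a set of height-one generators of a model.

### 5.1 No cusp

Suppose $P$ has no affine subdiagram. An isotropic vector of $Q$ of least positive height would lie in $C(P)$, since otherwise a simple reflection would lower its height. So $Q$ is anisotropic by (F3), and has rank 4 by Meyer's theorem.

Take an edge $\{\delta,\delta'\}$ of the chamber, and let $\alpha,\beta$ be the third simple roots at its two ends. These four roots are a basis of $S\otimes\mathbb R$. A diagram with labels at most 2 and no affine subdiagram is positive definite. So the label $a$ of $\alpha\beta$ is at least 3. By (T2), some other label equals 1.

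We may therefore start again with $\{\delta,\delta'\}=A_2$. There are no triangles, so each of $\alpha,\beta$ is joined to at most one of $\delta,\delta'$. Now (T2) gives $a=3$ and $w(\delta)+w(\delta')=2$. Then (T1) gives $w(\delta)=w(\delta')=1$. The four roots have the Gram matrix of the basis $e_1,\ z-e_2,\ e_3,\ z-e_1$ of $S_{4,28}$.

### 5.2 Corners

From now on let $c$ be a cusp, and put $\widetilde R=P\cap c^\perp$. A *corner* is a choice of a node $\beta_j$ of mark 1 in each component of $\widetilde R$. The other nodes form a base $J$ of $R$. A simple root $\alpha$ of level $k>0$ has projection $-\lambda$ to the span of $J$, with $\lambda$ dominant. Then $\widetilde R\cup\{\alpha\}$ generates $L(R,k,\lambda)$.

The three vectors $c$, $\alpha+\lambda$ and $\rho+\rho_R$ lie in the plane $J^\perp$. The vanishing of their Gram determinant gives
$$F:=\frac{\rho_R^2-\rho^2}{h}=\frac{2+2(\lambda,\rho_R)}{k}+\frac{h(2-\lambda^2)}{k^2}.\tag{1}$$
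The number $F$ depends only on the cusp.

By (F3), $J$ defines an edge of the chamber with one end at $c$. At the other end there is a simple root $\alpha$ of positive level such that $J\cup\{\alpha\}$ is positive semidefinite, that is, $\lambda^2\le2$. We call such an $\alpha$ a *corner root*. Thus **every corner has a corner root**. By the Cauchy–Schwarz inequality, a corner root has either $\lambda=\theta_j$ for some $j$, or $(\lambda,\theta_j)\le1$ for all $j$.

When $h=2$ we have $R=mA_1$. Write $b_i$ for the label of $\alpha$ on $\delta_i$, so that its label on $\beta_i$ is $k-b_i$. Then
$$F=\frac{2+\sum b_i}{k}+\frac{4-\sum b_i^2}{k^2}.\tag{2}$$
A corner root has $\sum b_i^2\le4$, and hence $F\le6/k$. Two simple roots of the same level satisfy
$$q(\alpha-\alpha')=\tfrac14\textstyle\sum(b_i-b_i')^2.\tag{3}$$

### 5.3 Some cusp has a simple root of level 1

Such a root $\alpha$ is joined to one node $\beta_j$ of mark 1 in each component. For this corner $\lambda=0$, so $F=2h+2$. The strange formula $\rho_R^2=mh(h+1)/12$ gives
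$$-\rho^2=h(h+1)(24-m)/12.$$
Hence $m<24$, and

> $(*)$ all cusps that have a simple root of level 1 have the same Coxeter number.

**Suppose $h=2$.** Identify the corners with binary words of length $m$. Call a word a *codeword* if it is the corner attached, as above, to a simple root of level 1. By (3) and Lemma 1(a), distances between codewords are multiples of 4 and at least 8. Since $F=6$, all corner roots have level 1. So every word is within distance 4 of a codeword.

Take one codeword as the origin. Each word of odd weight is then at distance 1 or 3 from exactly one codeword. Hence
$$m+\binom m3=\frac{m(m^2-3m+8)}6\quad\text{divides}\quad2^{m-1}.$$
So $m$ has the form $2^i$ or $3\cdot2^i$. The values $m=6,12,16$ give $26,232,576$ and are excluded. Therefore either $m\le4$, or $m=8$ with two complementary codewords. These give $U\oplus mA_1$ and $L_8$.

**Suppose $h\ge3$.** We apply $(*)$ to affine subdiagrams $X$ of the star $\widetilde R\cup\{\alpha\}$. In each row of the table, a further node extends a longest arm of $X$ and has level 1 at the cusp of $X$.

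| Components present in $R$ | $X$ | Centre of $X$ | Coxeter number of $X$ |
|---|---|---|---|
| $A_8$ | $\widetilde E_7$ | $\beta_1$ | 18 |
| $A_n$ or $D_n$, $n\ge9$ | $\widetilde E_8$ | first branch node after $\alpha$ | 30 |
| $2D_8$ | $\widetilde E_7$ | first branch node after $\alpha$ | 18 |
| $3A_3$ or $3D_4$ | $\widetilde E_6$ | $\alpha$ | 12 |
| $4A_2$ | $\widetilde D_4$ | $\alpha$ | 6 |

If $h=30$, then $m<24$ leaves $R=E_8$, $2E_8$ or $D_{16}$. In the last case we pass to the cusp of $X=\widetilde E_8$, where $R=2E_8$.

If $h\ne30$, then $(*)$ excludes every row. It remains to exclude two components with $h\ge5$ that are not both $D_4$. Let $d,d'$ be the distances from $\alpha$ to the first branch nodes of the star in these components. For types $A,D,E_6,E_7$ the distance is $1,2,3,4$. For the surviving components $h\le4d+6$, with equality only for $D_8$.

The path between the two branch nodes, with their other neighbours, forms $\widetilde D_{d+d'+4}$. A component other than $D_4$ supplies a further node of level 1 for this diagram. So $(*)$ gives $h=2(d+d')+6$. This forces both components to be $D_8$, which has been excluded.

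Thus $R$ is one of the listed $K$, and $Q=U\oplus K$.

*From now on, no cusp has a simple root of level 1. We choose $c$ with $h$ minimal.*

### 5.4 The case $h\ge3$

No label equals 2, since $P$ contains no $\widetilde A_1$. Let $\alpha$ be a corner root, and let $a_j=k-(\lambda,\theta_j)$ be its label on $\beta_j$.

**Suppose all $a_j\le1$.** If $\lambda$ is a highest root, then $s=1$ and $k\in\{2,3\}$. Moreover $\alpha$ and $\beta_1$ have the same neighbours in $J$.

- For $k=3$ they lie in a triangle. So $h=3$, and we have $L(A_2,3,\theta)$.
- For $k=2$ and $R=A_n$ $(n\ge4)$, $D_n$ $(n\ge5)$, $E_6$, $E_7$, $E_8$, they lie in $\widetilde A_3,\widetilde D_4,\widetilde D_5,\widetilde D_6,\widetilde D_8$ respectively. This contradicts the minimality of $h$. So $R=A_2$, $A_3$ or $D_4$, as in (M2).

If $\lambda$ is not a highest root, then $k=2$ and $\alpha$ is joined to two nodes in each component of $\widetilde R$. Together with a shortest path between these nodes in the first component, $\alpha$ forms a cycle. A neighbour of $\alpha$ in another component would have level 1 for this cycle, so $s=1$.

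By minimality the path has at least $h-1$ nodes. This is possible only in $\widetilde A_2$, or between opposite nodes of $\widetilde A_3$. Changing the corner gives $L(A_2,2,\theta)$ or $L(A_3,2,\theta)$.

**Suppose $a=a_1\ge3$.** Apply Lemma 2 to $\alpha,\beta_1$. On $J$ we have $w(\delta)=(\lambda+\theta_1,\delta)\le2$. Every $\delta\in J$ has a neighbour $\delta'\in J$, so (T2) gives $a\le3+w(\delta)$. Combined with (T1), this gives
$$w(\delta)\ge a-2\ge1\qquad\text{for all }\delta\in J.$$

So every node of $J$ is joined to $\alpha$ or to $\beta_1$. The root $\beta_1$ has two neighbours in type $A$, and one otherwise. Unless $\lambda$ is a highest root, $\alpha$ has at most one neighbour in each component of $J$. The possibilities for $(R,k,\lambda)$ are therefore
$$(A_2,3,0),\quad(A_3,4,\omega_2),\quad(2A_2,3,\theta_2),\quad(A_2,6,\theta),\quad(A_2,4,\omega),\quad(A_2,5,\theta).$$

The first four are models. Suppose every corner root at $c$ has one of the last two types. By (1) these have $F=5/4$ and $F=6/5$, so only one of them occurs.

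The labels of $\alpha$ on the triangle $\widetilde R$ are $(3,1,0)$ or $(3,1,1)$. Let $\alpha'$ be a corner root for the corner given by a node on which $\alpha$ has label 1. The labels of $\alpha$ and $\alpha'$ differ by $(2,-2,0)$ or $(3,-2,-1)$. Since their levels agree, $q(\alpha-\alpha')$ is one sixth of the sum of the squares of these differences. This is $4/3$ or $7/3$, which is not an integer.

### 5.5 The case $h=2$

**Suppose some cusp with $h=2$ has a simple root $\alpha$ of level 2.** Its labels on each component are $(2,0)$ or $(1,1)$. If both kinds occur, then $\alpha$ and a node with label 2 form an $\widetilde A_1$ with a neighbour of level 1. This is excluded, so there are two cases.

- All are $(2,0)$. Then $\lambda=0$ for a suitable corner, and (2) gives $-\rho^2=4-m/2$. So $m\le7$, as in (M4).
- All are $(1,1)$. Then (2) gives $F=2+m/4$. Any corner root gives $F\le3$. So $m\le4$, as in (M2).

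**Suppose no such cusp exists.** A corner root then has $k\ge3$. Up to order, its labels are $b=(2,0,\dots,0)$ or $b\in\{0,1\}^m$. Apply Lemma 2 to $\alpha,\beta_j$. Here $a=k-b_j$, $w(\delta_j)=b_j+2$, and $w(\delta_i)=b_i$ for $i\ne j$. For distinct $i,j,l$ we obtain
$$k\ne3+b_i+b_j,\qquad k\ne5+2b_j,\qquad k\le4+b_j+2b_i,\qquad k\le2+b_i+b_j+b_l.$$

For $m=2$, the first three conditions leave:

| $b$ | $(0,0)$ | $(1,0)$ | $(2,0)$ | $(1,1)$ |
|---|---|---|---|---|
| $k$ | 4 | 3 | 3, 4, 6 | 3, 4, 6 |

For $m\ge3$, the first and last conditions leave $k=3$ with at least two $b_i=1$, or $k=4$ with $b=(2,0,0)$ or $b=(1,\dots,1)$.

The cases $k=4$ with $b=(0,0)$, $(2,0)$ or $(2,0,0)$ are models. Two other cases contradict our assumptions on levels.

- If $k=3$ and $b_1=b_2=1$, then $\delta_2$ has level 1 at the cusp $\alpha+\beta_1$.
- If $k=6$ and $b=(1,1)$, then $\gamma=\alpha+\beta_1-\delta_1$ is a root of height 1 with $(\alpha,\gamma)=-2$. Then $\delta_2$ has level 2 at the cusp $\alpha+\gamma$.

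Suppose every corner root at $c$ has one of the remaining types:
$$k=3,\ b=(1,0)\text{ or }(2,0);\qquad k=4,\ b=(1,\dots,1);\qquad k=6,\ b=(2,0).$$
For $m=2$ these have $F=4/3,\ 9/8,\ 2/3$, and for $m\ge3$ only $k=4$ occurs. So all corner roots have the same level.

If $k=3$, choose the corner so that $b=(2,0)$. A corner root for the opposite corner has labels $(1,3)$, $(2,3)$, $(3,1)$ or $(3,2)$ on $J$. In each case (3) is not an integer.

If $k=4$ or $6$, take a corner root $\alpha'$ for the corner obtained by exchanging $\delta_1$ and $\beta_1$. Its labels on $J$ satisfy $b'-b=(2,0,\dots,0)$ or $(4,2)$. Since $\alpha-\alpha'$ has level 0 and height 0, it equals
$$\delta_1-\tfrac12c\qquad\text{or}\qquad2\delta_1+\delta_2-\tfrac32c.$$
Both contradict the primitivity of $c$.

Hence $Q$ is a model in all cases.

## 6. From $Q$ to $S$

It remains to find the even overlattices $S$ of our $14+44$ lattices $Q$ that have no new roots. Every such $S$ is good, because it has the same chamber as $Q$.

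First suppose that $Q$ is $L_8$ or is presented above as $L(R,k,\lambda)$ with $k\le3$. We include the four non-equilateral triangles, which have this form with $R=A_1$.

If $(c,S)=\mathbb Z$, every vector of level 1 becomes a root after adding a multiple of $c$. These vectors generate $S$, so $S=Q$.

Otherwise $(c,S)=k\mathbb Z$, and $R$ is $mA_1$ $(m\le7)$, $A_2$, $2A_2$, $A_3$ or $D_4$. Every class of $R^*/R$ then contains a vector of norm less than 4. So the even lattice $(S\cap c^\perp)/\mathbb Zc$, having no new roots, equals $R$. Again $S=Q$.

Sixteen lattices remain. If $S\ne Q$, then $S$ contains a class of $Q^*/Q$ of prime order and even norm. These classes are read off from the orthogonal sums, since the nonzero classes of $A_1,A_2,D_4$ have norms $\frac12,\frac23,1$ modulo 2. For $S_{4,28}$, the determinant allows only order 2, and the three such classes $(e_i+e_j)/2$ have norm 1. The table lists all the classes, and finds a root in each of them except the last.

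| $Q$ | Class | Root in the class |
|---|---|---|
| $\langle-4\rangle\oplus A_2$, $\langle-12\rangle\oplus A_2$, $\langle-6\rangle\oplus2A_1$, $S_{4,28}$ | none | |
| $\langle-8\rangle\oplus2A_1$, $\langle-8\rangle\oplus3A_1$, $\langle-16\rangle\oplus D_4$, $\langle-24\rangle\oplus A_2$, $\langle-32\rangle\oplus2A_1$ | $v/2$ | add a vector of $R$ of norm $4,4,6,8,10$ |
| $\langle-24\rangle\oplus A_2$ | $\pm v/3\pm\omega_1$ | $\pm v/3\pm(2\omega_1+\omega_2)$ |
| $\langle-36\rangle\oplus A_2$ | $\pm v/3$ | add a vector of $R$ of norm 6 |
| each $U(k)\oplus R$ below | $\pm c_i/p$, for $p$ a prime factor of $k$ | add a root of $R$ |
| $U(4)\oplus nA_1$, $n\le3$ | $(c_1-c_2)/2$ | itself |
| $U(6)\oplus A_2$ | $\pm(c_1-c_2)/3\pm\omega$ | itself |
| $U(12)\oplus A_1$ | $(c_1+c_2)/2$ | add $2\delta_1$ |
| $U(8)\oplus A_1$ | $(c_1+c_2)/2$ | none |

In the last class $q=n^2-2xy$ with $x,y$ odd, so $q\not\equiv1\pmod4$. This gives one further good lattice,
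$$S_{3,32,c}\cong\langle-4\rangle\oplus\langle4\rangle\oplus A_1.$$
Its only class of prime order and even norm is $c_1/2$, which contains a root. So it cannot be enlarged.

Finally, these $14+44+1=59$ lattices are pairwise non-isometric. In rank 3 the fourteen polygons are distinct, and $S_{3,32,c}$ is not generated by roots. In higher rank, the rank and the absolute determinant separate all but six pairs, with values
$$(4,16),\ (4,27),\ (4,64),\ (5,32),\ (6,16),\ (6,64).$$
The members of these pairs have respectively 5 and 6, 4 and 6, 8 and 12, 7 and 10, 6 and 9, and 9 and 16 simple roots. This proves the Theorem. ∎
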